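\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}

\def\R{\mathbb R}
\def\C{\mathbb C}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Small eigenvalues of surfaces and twisted homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using homology with coefficients in a flat bundle,
we give a short proof of the theorem of Ballmann, Matthiesen, and Mondal
which bounds the number of small eigenvalues of a closed Riemannian surface $S$
with $\chi(S)<0$ by $-\chi(S)$.
\end{abstract}

\maketitle

\section{Introduction}

The topology of a surface limits the number of low eigenvalues
which a Riemannian metric on it can have.
Let $S$ be a closed and connected surface, orientable or not,
with a smooth Riemannian metric, and write
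\[ 0=\lambda_0<\lambda_1\le\lambda_2\le\dots \]
for the eigenvalues of its Laplacian $\Delta$, repeated according to multiplicity.

For hyperbolic metrics on the orientable surface of genus $g\ge2$,
Peter Buser \cite{Bu1} showed that $\lambda_{2g-3}$ can be arbitrarily close to zero.
He and Paul Schmutz conjectured that $\lambda_{2g-2}\ge1/4$; see \cite{Bu2,Sc}.
Jean-Pierre Otal and Eulalio Rosas \cite{OR} settled the conjecture,
building on work of Bruno S\'evennec \cite{Se} and Otal \cite{Ot} on multiplicities.
For real analytic metrics of negative curvature,
they proved that $\lambda_{2g-2}$ exceeds the bottom $\lambda_0(\tilde S)$
of the spectrum of the universal cover.
Werner Ballmann, Henrik Matthiesen, and Sugata Mondal \cite{BMM}
then treated all smooth metrics and obtained a better lower bound,
which is defined as follows.

For a compact domain $\Omega\subseteq S$ with interior $\mathring\Omega$, put
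\begin{equation}\label{bottom}
  \lambda_0(\Omega)
  =\inf\Big\{\frac{\int|\nabla u|^2}{\int u^2} \Bigm| 0\ne u\in C^\infty_c(\mathring\Omega)\Big\}.
\end{equation}
The bound in question is
\begin{equation}\label{systole}
  \Lambda(S)=\inf_\Omega\lambda_0(\Omega),
\end{equation}
the infimum being taken over the compact discs, annuli, and cross caps (M\"obius bands)
which are embedded in $S$ with piecewise smooth boundary.
Our aim is a short proof of the main result of \cite{BMM}.

\begin{thm}[Ballmann--Matthiesen--Mondal]\label{theo}
If $\chi(S)<0$, then
\[ \lambda_{-\chi(S)}>\Lambda(S). \]
\end{thm}

As explained in \cite{BMM}, one has $\Lambda(S)\ge\lambda_0(\tilde S)$,
so that Theorem \ref{theo} contains the result of Otal and Rosas.

The proofs in \cite{OR,BMM}, and their extension to surfaces of finite type in \cite{BMM2},
associate a pair of subsurfaces to a sum $\phi$ of eigenfunctions.
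Most of the work goes into constructing this pair from the possibly very irregular sets
$\{\phi>0\}$ and $\{\phi<0\}$ and into controlling its isotopy type.
We use a pair of linear subspaces instead:
the images of the first homology of these two open sets in that of $S$,
with coefficients in a flat bundle for which non-contractible circles have no homology.
The images are defined for arbitrary open sets and grow under inclusion.
One Mayer--Vietoris sequence shows that they are independent,
and the isotopy arguments are replaced by the fact
that nested subspaces of the same dimension coincide.
Thus we need neither approximate nodal domains nor any theorem on isotopies.
For the strictness of the inequality, the Hopf boundary point lemma takes the place
of unique continuation and of Cheng's structure theorem for nodal sets \cite{Ch}.

The remaining ideas come from earlier work.
Partitioning a sphere of functions by the topology of their nodal domains,
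in order to apply a theorem of Borsuk--Ulam type, is the method of S\'evennec,
who used ordinary Betti numbers.
Filling in discs and comparing Rayleigh quotients are steps of \cite{OR},
and enlarging a nodal domain in the case of equality is a step of \cite{BMM}.
Cutting along acyclic subspaces is familiar from the theory of Reidemeister torsion.
In the last section, we avoid S\'evennec's cohomological lemma
by choosing signs with the help of a total order,
as in \cite{Ma} (compare also \cite{AM}),
and then arguing as in the usual proof of the Lusternik--Schnirelmann covering theorem.

\section{Twisted homology of nodal domains}

From now on, $n=-\chi(S)>0$ and $\Lambda=\Lambda(S)$.
Let $\mathbb E$ be the real vector space spanned by the eigenfunctions of $\Delta$
with eigenvalue at most $\Lambda$, and let $\mathbb S$ be its $L^2$-unit sphere.
We have to show that $\dim\mathbb E\le n$.
On the Sobolev space $W^{1,2}(S)$, consider the quadratic form
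\[ Q(u)=\int_S\big(|\nabla u|^2-\Lambda u^2\big). \]
For $\phi\in\mathbb E$, expansion into eigenfunctions gives $Q(\phi)\le0$,
with equality only if $\Delta\phi=\Lambda\phi$.
For open $U\subseteq S$, the closure of $C^\infty_c(U)$ in $W^{1,2}(S)$
is denoted by $W^{1,2}_0(U)$.

Fix a flat complex vector bundle $V$ of rank four over $S$
whose holonomy along non-contractible loops has no eigenvalue of modulus one
(Lemma \ref{bundle}).
For $X\subseteq S$, we write $H_q(X)$ for the singular homology of $X$
\emph{with coefficients in $V$}.
For a finite cell complex $X$, we have
\begin{equation}\label{euler}
  \sum_q(-1)^q\dim H_q(X)=4\chi(X).
\end{equation}
By Lemma \ref{acyclic}, the homology of any non-contractible embedded circle vanishes,
and $H_q(S)=0$ for $q\ne1$.
In particular, $\dim H_1(S)=4n$.
We set
\begin{equation}\label{defl}
  L(X)=\im\big(H_1(X)\to H_1(S)\big)
\end{equation}
and note that $X\subseteq Y$ implies $L(X)\subseteq L(Y)$.

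By a \emph{subsurface} we mean a compact two-dimensional submanifold of $S$
with smooth, possibly empty, boundary.

\begin{lem}\label{compact}
Let $F$ be a subsurface with components $F_1,\dots,F_k$.
Then
\[ L(F)=L(F_1)\oplus\dots\oplus L(F_k), \]
and the dimension of each summand is divisible by four.
If $L(F_j)=0$, then $F_j$ lies in a subsurface which is a disc, an annulus, or a cross cap.
\end{lem}

\begin{proof}
The $L(F_j)$ span $L(F)$.
A component which lies in a smoothly embedded closed disc has $L(F_j)=0$.
We may therefore discard all such components.

Suppose that a boundary circle $c$ of $F$ is contractible in $S$.
Then it bounds a closed disc $D$, by Lemma \ref{disc}.
Each $\mathring F_j$ is connected, misses $c$, and is not contained in $D$.
Hence it misses $D$, and so $D$ is a component of $S\setminus\mathring F$.
Adding all these discs to $F$, we obtain a subsurface $G$ with components $G_j\supseteq F_j$,
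$1\le j\le k$.
Attaching two-cells induces a surjection on $H_1$, and thus $L(G_j)=L(F_j)$.

No boundary circle of $G$ is contractible in $S$.
Hence $H_*(\partial G)=0$, and the Mayer--Vietoris sequence shows
that the inclusions induce isomorphisms
\[ H_q(G_1)\oplus\dots\oplus H_q(G_k)\oplus H_q(S\setminus\mathring G)\cong H_q(S). \]
For $q=1$, we get that the sum of the $L(F_j)$ is direct and that $L(F_j)\cong H_1(G_j)$.
For $q\ne1$, we get $H_q(G_j)=0$.
Therefore $\dim L(F_j)=-4\chi(G_j)$, by \eqref{euler}.
If this number is zero, then $G_j\ne S$.
In that case, $G_j$ is a connected surface with non-empty boundary
and Euler characteristic zero, that is, an annulus or a cross cap.
\end{proof}

\begin{lem}\label{open}
Let $U\subseteq S$ be open.
\begin{enumerate}
\item
There is a subsurface $F\subseteq U$ with $L(F)=L(U)$.
In particular, $\dim L(U)$ is divisible by four.
\item
If $U'\subseteq S$ is open and disjoint from $U$, then $L(U)\cap L(U')=0$.
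\item
If $L(U)=0$, then $Q\ge0$ on $W^{1,2}_0(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
Any compact $K\subseteq U$ lies in the interior of a subsurface $F\subseteq U$:
take $F=\{h\ge t\}$, where $h\in C^\infty_c(U)$ equals $1$ on $K$
and $t\in(0,1)$ is a regular value of $h$.

For (1), let $K$ be the union of the supports of finitely many cycles in $U$
whose classes span $L(U)$.
For (2), choose $F\subseteq U$ and $F'\subseteq U'$ as in (1)
and apply Lemma \ref{compact} to $F\cup F'$.

For (3), it suffices to consider $u\in C^\infty_c(U)$.
Let $K$ be the support of $u$.
Then $u=\sum u_j$ with $u_j\in C^\infty_c(\mathring F_j)$,
where the $F_j$ are the components of $F$.
Since $L(F_j)\subseteq L(U)=0$, each $F_j$ lies in a disc, an annulus, or a cross cap.
Hence $Q(u)=\sum Q(u_j)\ge0$, by \eqref{bottom} and \eqref{systole}.
\end{proof}

For $\phi\in\mathbb S$, we put
\begin{equation}\label{defpm}
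  U^\pm_\phi=\{\pm\phi>0\}
  \quad\text{and}\quad
  L^\pm_\phi=L(U^\pm_\phi).
\end{equation}

\begin{lem}\label{nonzero}
For any $\phi\in\mathbb S$, at least one of $L^+_\phi$ and $L^-_\phi$ is non-zero.
\end{lem}

\begin{proof}
Suppose that both vanish.
The Lipschitz functions $\max(\pm\phi-\epsilon,0)$, $\epsilon>0$,
have compact support in $U^\pm_\phi$.
As $\epsilon\to0$, they tend to $\phi^\pm=\max(\pm\phi,0)$ in $W^{1,2}(S)$,
by dominated convergence.
Hence $\phi^\pm\in W^{1,2}_0(U^\pm_\phi)$, and Lemma \ref{open}(3) gives $Q(\phi^\pm)\ge0$.
Since $Q(\phi^+)+Q(\phi^-)=Q(\phi)\le0$, we conclude that
\[ Q(\phi^+)=Q(\phi^-)=0 \quad\text{and}\quad \Delta\phi=\Lambda\phi. \]

Replacing $\phi$ by $-\phi$ if necessary, we assume that $U=U^+_\phi$ is not empty.
We have $U\ne S$ since $L(S)\ne0$.
Choose a point in $U$ whose distance $\delta$ to $S\setminus U$
is less than the injectivity radius of $S$.
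On the open ball of radius $\delta$ about this point,
$\phi$ is positive and superharmonic ($\Delta\phi\ge0$),
and $\phi$ vanishes at some point $z$ of the boundary of the ball.
Under these conditions, the Hopf lemma \cite[Lemma 3.4]{GT} asserts
that the normal derivative of $\phi$ at $z$ is not zero.
Hence there is an open coordinate disc $B$ centered at $z$
on which $\phi$ is the first coordinate $x_1$.

Both $B$ and the half disc $B\cap U$ are contractible.
Thus $H_1(B)=0$, and $H_0(B\cap U)\to H_0(B)$ is injective.
By the Mayer--Vietoris sequence, $H_1(U)\to H_1(U\cup B)$ is onto, and so $L(U\cup B)=0$.
Now Lemma \ref{open}(3) shows that $\phi^+$ minimizes $Q$ on $W^{1,2}_0(U\cup B)$.
Therefore $\phi^+$ is a weak solution of $\Delta u=\Lambda u$ on $B$
and is smooth there, by elliptic regularity.
This is absurd since $\phi^+=\max(x_1,0)$ on $B$.
\end{proof}

\section{End of proof of Theorem \ref{theo}}

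Let $\phi\in\mathbb S$.
By Lemmas \ref{open} and \ref{nonzero},
the subspaces $L^+_\phi$ and $L^-_\phi$ of $H_1(S)\cong\C^{4n}$ intersect trivially,
are not both zero, and have dimensions divisible by four.
Hence $L^+_\phi\ne L^-_\phi$ and
\[ r(\phi):=\tfrac14\big(\dim L^+_\phi+\dim L^-_\phi\big)\in\{1,\dots,n\}. \]
Fix any total order $\prec$ on the set of linear subspaces of $H_1(S)$ and define
\begin{equation}\label{strata}
  \mathcal C_i=\{\phi\in\mathbb S\mid r(\phi)=i \text{ and } L^-_\phi\prec L^+_\phi\},
  \quad 1\le i\le n.
\end{equation}
Passing from $\phi$ to $-\phi$ interchanges the two subspaces.
Therefore the sets $\mathcal C_i$ and $-\mathcal C_i$ form a partition of $\mathbb S$.

\begin{lem}\label{separated}
No point of $\mathcal C_i$ belongs to the closure of $-\mathcal C_i$.
\end{lem}

\begin{proof}
Let $\phi\in\mathcal C_i$.
By Lemma \ref{open}(1), there are compact sets $F^\pm\subseteq U^\pm_\phi$
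with $L(F^\pm)=L^\pm_\phi$.
Since $\mathbb E$ has finite dimension, convergence in $\mathbb S$ is uniform convergence.
Hence all $\psi\in\mathbb S$ close to $\phi$ satisfy $F^\pm\subseteq U^\pm_\psi$,
and therefore $L^\pm_\phi\subseteq L^\pm_\psi$.
If $r(\psi)=i$, then both inclusions are equalities, and $\psi\in\mathcal C_i$.
Thus no such $\psi$ lies in $-\mathcal C_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo}]
Define $f_i\colon\mathbb S\to\R$ by
\[ f_i(\phi)=\dist(\phi,-\mathcal C_i)-\dist(\phi,\mathcal C_i) \]
if $\mathcal C_i\ne\emptyset$, and by $f_i=0$ otherwise.
Then $f_i$ is continuous and odd.
By Lemma \ref{separated}, it is positive on $\mathcal C_i$, hence negative on $-\mathcal C_i$.
Consequently, $(f_1,\dots,f_n)\colon\mathbb S\to\R^n$ has no zero.
By the Borsuk--Ulam theorem \cite[Corollary 2B.7]{Ha},
any continuous odd map from a sphere of dimension at least $n$ to $\R^n$ has a zero.
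Hence $\dim\mathbb E\le n$, that is, $\lambda_n>\Lambda$.
\end{proof}

\appendix
\section{On surfaces and flat bundles}

This appendix contains the standard topological facts used above.
As before, $S$ is closed and connected with $\chi(S)<0$.
The first one is \cite[Theorem 1.7]{Ep}.

\begin{lem}\label{disc}
An embedded circle which is contractible in $S$ is the boundary of a closed disc in $S$. \qed
\end{lem}

The bundle $V$ comes from an auxiliary hyperbolic metric,
which is unrelated to the given metric.
The unitary factor in the construction serves only to correct a sign.

\begin{lem}\label{bundle}
There is a representation $\rho\colon\pi_1(S)\to\mathrm{GL}_4(\C)$ such that,
for all $\gamma\ne1$, no eigenvalue of $\rho(\gamma)$ has modulus one.
\end{lem}

\begin{proof}
Write $\pi_1(S)=\langle a_1,\dots,a_m\mid w\rangle$, where $m=2-\chi(S)\ge3$
and $w$ is either $[a_1,a_2]\cdots[a_{m-1},a_m]$ or $a_1^2\cdots a_m^2$.
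A hyperbolic metric on $S$ embeds $\pi_1(S)$ into the isometry group
$\{A\in\mathrm{GL}_2(\R)\mid\det A=\pm1\}/\{\pm1\}$ of the hyperbolic plane.
Each $\gamma\ne1$ becomes a translation or glide reflection of some length $\ell>0$,
and the eigenvalues of a matrix representing it have moduli $e^{\pm\ell/2}$.

Choose matrices $A_1,\dots,A_m$ representing the generators.
Then $w(A)=\pm1$.
There are unit quaternions $B_1,\dots,B_m\in\mathrm{SU}(2)$ with $w(B)=w(A)$:
take $(1,\dots,1)$ if $w(A)=1$
and $(\mathbf i,\mathbf j,\mathbf k,1,\dots,1)$ if $w(A)=-1$.
Since $w(A)\otimes w(B)=1$,
the assignment $\rho(a_j)=A_j\otimes B_j$ defines a representation on $\C^2\otimes\C^2$.
Now $\rho(\gamma)$ is the tensor product of a matrix representing $\gamma$ with a unitary matrix.
Hence its eigenvalues also have moduli $e^{\pm\ell/2}$.
\end{proof}

Let $V$ be the flat bundle with holonomy $\rho$.
For homology with local coefficients, see \cite[Section 3.H]{Ha}.
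It is homotopy invariant and has Mayer--Vietoris sequences.
For a cell complex, it is computed by a chain complex with one copy of the fibre $\C^4$
for each cell, which gives \eqref{euler}.

\begin{lem}\label{acyclic}
With coefficients in $V$, we have $H_*(c)=0$
for any embedded circle $c$ which is not contractible in $S$,
and $H_q(S)=0$ for $q\ne1$.
\end{lem}

\begin{proof}
With one vertex and one edge, the chain complex of $c$ is $T-1\colon\C^4\to\C^4$,
where $T$ is the holonomy along $c$.
This map is invertible.
Since $S$ is connected and contains such a circle, $H_0(S)$ is a quotient of $H_0(c)=0$.

Finally, triangulate $S$.
A two-cycle consists of a parallel section of $V$ over each triangle,
and the sections over adjacent triangles agree up to sign along the common edge.
The value $v$ of any of these sections at a point therefore satisfies $Tv=\pm v$
for the holonomy $T$ of any loop at that point.
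Taking a non-contractible loop, we get $v=0$.
Hence $H_2(S)=0$.
\end{proof}

\end{document}
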